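\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\mass}{\operatorname{M}}
\newcommand{\vol}{\operatorname{V}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\MakeUppercase{Simplicial Deformation by Cuts and Joins}}
\author{Claude}
\date{Autonomous unpublished manuscript}

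\begin{document}

\maketitle

\begin{abstract}
\noindent The simplicial deformation theorem of Ibrahim,
Krishnamoorthy, and Vixie approximates a current in a simplicial
complex by a chain of the complex, with explicit bounds on mass. We
give a short proof in which the chain and both error terms are
written down by a formula: the current is cut with the barycentric
coordinates, and the pieces are joined to the vertices. The
decomposition is a telescoping sum, dual to Dupont's identity for
Whitney forms, and the mass bounds come from the inequality of
arithmetic and geometric means. No retraction onto a skeleton is used.
Our bounds imply the original ones, and are linear in the regularity
constant in every codimension. For integral currents, a random
rounding of the barycentric coordinates in the same formula gives
integer multiplicities.
\end{abstract}

\section{Introduction}

\emph{Currents} extend the notion of an oriented surface far enough
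that limits can be taken in variational problems. Simplicial chains
are the currents that a computer can store. A deformation theorem
passes from the first kind of object to the second at a controlled
cost.

A $d$-current $T$ in $\R^q$ is a continuous linear functional on smooth
compactly supported $d$-forms. Its \emph{boundary} is given by
$\partial T(\omega)=T(d\omega)$, with $\partial T=0$ when $d=0$. Its
\emph{mass} $\mass(T)$ is the supremum of $T(\omega)$ over forms with
comass $\norm{\omega(x)}\le1$ everywhere. If the mass is finite, there
is a least measure $\norm{T}$ such that
$\abs{T(\omega)}\le\int\norm{\omega}\,d\norm{T}$ for all $\omega$, and
$\mass(T)=\norm{T}(\R^q)$. We call $T$ \emph{normal} if
$\mass(T)+\mass(\partial T)<\infty$, and \emph{integral} if moreover
$T$ and $\partial T$ are rectifiable with integer multiplicities. Two
currents are compared by the \emph{flat distance}
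\[
 \F(T,P)=\inf\{\mass(Q)+\mass(R)\mid T-P=Q+\partial R\}.
\]

Ibrahim, Krishnamoorthy, and Vixie \cite{IKV13} introduced a flat norm
for the chains of a simplicial complex $K$, which can often be computed
by linear programming. Their main result \cite[Theorem~5.1]{IKV13}
connects it to general currents. It writes any normal current $T$ in
the underlying space $\abs K$ as $P+Q+\partial R$, where $P$ is a chain
of $K$, and bounds the masses of $P$, $\partial P$, $Q$, and $R$ in
terms of the size and shape of the simplices.

Their proof retracts $T$ from each skeleton to the next by radial
projection. It estimates the singular Jacobian of a projection,
integrates the estimate over points and over centers, selects a good
center in every simplex, and corrects the result along its boundary.
It also relies on the classical cubical proof \cite[Section~7.7]{KP08}
for two further steps. One must make sense of the pushforward by a
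discontinuous retraction, and one must recognize the outcome as a chain
by the constancy theorem.

\subsection{Our Contributions}

We prove the theorem without any of these steps. We define $P$, $Q$,
and $R$ by the formula~\eqref{eq:def} below, in which $P$ is a sum of
simplices from the outset. The equation $T-P=Q+\partial R$ is a
telescoping sum (Lemma~\ref{lem:identity}), and all four mass bounds
reduce to one elementary inequality in a single simplex
(Lemma~\ref{lem:simplex}). For the theorem as stated in \cite{IKV13},
the only tools are mollification of a Lipschitz function, the product
of a current with a simplex, and pushforward by a polynomial map.

The statement in \cite{IKV13} does not mention integrality, but its
application to the simplicial flat norm calls for integer coefficients
when $T$ is integral. We obtain these from the same formula with one
more lemma, which uses slicing by a single function.

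The bounds also improve. In codimension $k$, the regularity constant
enters \cite{IKV13} to the powers $k$ and $k+1$. Here it enters to the
first power, and the bound on $\mass(P)$ does not involve $\partial T$.

\subsection{Work on Related Problems}

The deformation theorem for cubical grids is due to Federer and
Fleming \cite{FF60}. The versions of Simon \cite{Simon83} and White
\cite{White99} already bound $\mass(P)$ by a multiple of $\mass(T)$
alone. These arguments average over translations of the grid, which a
simplicial complex does not admit. Sullivan \cite{Sullivan90} treated
complexes of convex cells. Basso, Wenger, and Young
\cite[Appendix]{BWY23} give a detailed proof of a refined
Federer--Fleming theorem for integral currents in triangulated metric
spaces; see \cite{Stadler26} for a recent use of it. The projection
argument of \cite{IKV13} was extended to several currents at once in
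\cite{IKV16}.

The algebra we use is classical. Cutting by a partition of unity and
coning off the pieces is the mechanism of Weil's proof of de~Rham's
theorem \cite{Weil52}. For barycentric coordinates, our map
$T\mapsto P$ is the adjoint of interpolation by Whitney forms
\cite{Whitney57}, whose approximation properties were studied by
Dodziuk \cite{Dodziuk76}. Our map $T\mapsto R$ is, up to signs, the
adjoint of Dupont's homotopy \cite{Dupont76}. The description of that
homotopy by joins is due to Manetti and is presented by Lunardon
\cite{Lunardon18}; it is the closest precedent for
Lemma~\ref{lem:identity}. Slices and cones have also been used to
compare the homology of currents with singular homology
\cite{RS09,Mitsuishi13}. The random partition in
Lemma~\ref{lem:round} is the rounding scheme of Kleinberg and Tardos
for uniform metric labeling \cite{KT02}, and that lemma transfers their
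estimate from graphs to currents.

What we add is the use of these constructions to prove the deformation
theorem, and the mass estimates that this requires. No result of the
papers just cited is assumed below.

\section{Definition of Cuts and Joins}

Let $K$ be a simplicial complex in $\R^q$ with vertex set $\cV$. We
take $K$ to be finite; Section~\ref{sssec:infinite} removes this
restriction. In this section all currents have compact support. If $S$
has finite mass and $f$ is a bounded Borel function, $fS$ denotes the
current $\omega\mapsto S(f\omega)$. Thus $\norm{fS}=\abs f\,\norm S$.

\begin{definition}
The \emph{cut} of a normal current $S$ by a bounded Borel function $f$
is
\[ \delta_fS=f\,\partial S-\partial(fS). \]
\end{definition}

A cut lowers the dimension by one, and the cut of a $0$-current is
zero. For smooth $f$ we have $\delta_fS(\omega)=S(df\wedge\omega)$. For
the indicator function of a set, $\delta_fS$ is the slice of $S$ along
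the boundary of the set. Directly from the definition, $\delta_fS$ is
linear in $f$ and in $S$, and
\begin{equation}\label{eq:rules}
 \delta_1S=0,\qquad \partial\,\delta_fS=-\delta_f\,\partial S.
\end{equation}

For a tuple $\vv=(v_0,\dots,v_m)$ of points of $\R^q$, let $[\vv]$ be
the current of the oriented affine simplex with these vertices, and let
$\vol_m(\vv)$ be its $m$-volume. Both vanish if an entry is repeated,
and $\vol_0=1$. We write $\vv^i$ for $\vv$ with $v_i$ deleted.

\begin{definition}
Let $\Sigma=[0,e_1,\dots,e_{m+1}]$ be the standard simplex in
$\R^{m+1}$, with barycentric coordinates $t_0,\dots,t_{m+1}$. The
\emph{join} of $\vv$ with a normal current $S$ is
\[
 \vv*S=h_\#(\Sigma\times S),\qquad
 h(t,x)=t_0v_0+\dots+t_mv_m+t_{m+1}x.
\]
The join of the empty tuple with $S$ is $S$.
\end{definition}

For $m=0$ this is the usual cone. The join is linear in $S$ and is
normal. It is integral when $S$ is, since products with a simplex and
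smooth pushforwards preserve integrality.

\begin{lemma}\label{lem:join}
Let $S$ be a normal $j$-current and $\vv=(v_0,\dots,v_m)$. Then
\begin{equation}\label{eq:joinbdy}
 \partial(\vv*S)=\sum_{i=0}^m(-1)^i\,\vv^i*S+(-1)^{m+1}
 \begin{cases}\vv*\partial S,& j\ge1,\\ S(1)\,[\vv],& j=0.\end{cases}
\end{equation}
If $\abs{x-v_0}\le\Delta$ for $\norm S$-almost every $x$, then
\begin{equation}\label{eq:joinmass}
 \mass(\vv*S)\le\frac{\Delta}{m+j+1}\,\vol_m(\vv)\,\mass(S).
\end{equation}
\end{lemma}

\begin{proof}
Apply $h_\#$ to the product rule
$\partial(\Sigma\times S)=\partial\Sigma\times S+(-1)^{m+1}\Sigma\times\partial S$
\cite[4.1.8]{Federer69}. For $i\le m$, the face $t_i=0$ contributes
$(-1)^i\vv^i*S$. On the face $t_{m+1}=0$ the map $h$ does not depend on
$x$. That face therefore contributes nothing if $j\ge1$, and
$(-1)^{m+1}S(1)[\vv]$ if $j=0$. This proves \eqref{eq:joinbdy}.

Let $\vec S$ be the unit $j$-vector field orienting $S$. The derivative
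of $h$ carries the orientation of $\Sigma\times S$ to
\[
 (v_1-v_0)\wedge\dots\wedge(v_m-v_0)\wedge(x-v_0)\wedge t_{m+1}^j\vec S(x),
\]
whose mass norm is at most $m!\,\vol_m(\vv)\,\Delta\,t_{m+1}^j$. Now
\eqref{eq:joinmass} follows from
\[
 m!\int_\Sigma t_{m+1}^j\,dt=\frac{m!\,j!}{(m+j+1)!}\le\frac1{m+j+1}.
 \qedhere
\]
\end{proof}

\subsection{The Decomposition of a Current}

Let $T$ be a normal $d$-current supported in $\abs K$. By a
\emph{partition} we mean a family $(f_v)_{v\in\cV}$ of nonnegative
Borel functions on $\abs K$ with sum $1$. Fix partitions
$f^0,\dots,f^d$. Except in the integral case, they will all be the
barycentric coordinates. For $0\le m\le d$,
$\vu=(v_0,\dots,v_{m-1})\in\cV^m$, and $\vv=(\vu,v_m)\in\cV^{m+1}$, put
\[
 \delta_\vu T=\delta_{f^{m-1}_{v_{m-1}}}\cdots\,\delta_{f^0_{v_0}}T,
 \qquad T_\vv=f^m_{v_m}\,\delta_\vu T.
\]
These currents have dimension $d-m$, and $\delta_\vu T=T$ when $m=0$.
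Call the partitions \emph{admissible} for $T$ if the successive cuts
$\delta_\vu T$ are all normal. In that case \eqref{eq:rules} gives
$\partial\delta_\vu T=(-1)^m\delta_\vu\partial T$, so they are also
admissible for $\partial T$. The definition of a cut then gives
\begin{equation}\label{eq:piece}
 \partial T_\vv=(-1)^m(\partial T)_\vv-\delta_\vv T\qquad(m<d).
\end{equation}
In particular every $T_\vv$ is normal. Define
\begin{equation}\label{eq:def}
 \Pi T=(-1)^d\sum_{\vv\in\cV^{d+1}}T_\vv(1)\,[\vv],
 \qquad
 HT=\sum_{m=0}^d\ \sum_{\vv\in\cV^{m+1}}\vv*T_\vv.
\end{equation}
The same formulas with $d-1$ in place of $d$ define $\Pi\partial T$ and
$H\partial T$; both are zero if $d=0$.

For example, let $T$ be a unit point mass at $x$. Then $\Pi T$ puts
the weight $f^0_v(x)$ at each vertex $v$, and $HT$ consists of the
segments from the vertices to $x$ with the same weights.

\begin{lemma}\label{lem:identity}
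For admissible partitions,
\[
 T-\Pi T=H\partial T+\partial HT
 \qquad\text{and}\qquad \partial\,\Pi T=\Pi\,\partial T.
\]
\end{lemma}

\begin{proof}
Let $H_mT$ be the inner sum in the definition of $HT$, and let
\[ G_m=(-1)^m\sum_{\vu\in\cV^m}\vu*\delta_\vu T, \]
so that $G_0=T$. Apply \eqref{eq:joinbdy} with $S=T_\vv$ and sum over
$\vv\in\cV^{m+1}$. For $i<m$ the terms $\vv^i*T_\vv$ cancel when summed
over $v_i$, because $\sum_v\delta_{f^i_v}=\delta_1=0$. The terms with
$i=m$ add up to $G_m$, because $\sum_vf^m_v=1$. The last term of
\eqref{eq:joinbdy} is evaluated by \eqref{eq:piece} if $m<d$, and by
\eqref{eq:def} if $m=d$. We get
\[
 \partial H_mT=G_m-G_{m+1}-H_m\partial T\quad(m<d),
 \qquad \partial H_dT=G_d-\Pi T.
\]
Adding these equations gives the first identity. Its boundary is
$\partial T-\partial\Pi T=\partial H\partial T$, while the first
identity for $\partial T$ reads
$\partial T-\Pi\partial T=\partial H\partial T$. The second identity
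follows.
\end{proof}

\section{Simplicial Deformation Theorem}

How large are the terms of this decomposition? We measure the simplices
as in \cite{IKV13}. For a simplex $\sigma$ of dimension $\ell\ge1$, let
$\vol_\ell(\sigma)$ be its volume, and $\per(\sigma)$ the total
$(\ell-1)$-volume of its facets. Let $r_\sigma$ be \emph{half} its
inradius, and $\mathcal B_\sigma$ an $\ell$-ball of radius $r_\sigma$.

\begin{theorem}[\textbf{Simplicial Deformation Theorem}]\label{thm:main}
Let $K$ be a simplicial complex of dimension $p=d+k$, $k\ge1$, embedded
in $\R^q$. Assume there are finite constants $\kappa_1,\kappa_2,\Delta$
such that
\[
 \frac{\diam(\sigma)\per(\sigma)}{\vol_\ell(\mathcal B_\sigma)}\le\kappa_1,
 \qquad \frac{\diam(\sigma)}{r_\sigma}\le\kappa_2,
 \qquad \diam(\sigma)\le\Delta
\]
for each $\sigma\in K$ of dimension $\ell\ge1$. Let $\Theta$ be the
supremum of $\vol_\ell(\sigma)/r_\sigma^\ell$ over these simplices.
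Then $1\le\Theta\le\kappa_1$, and the following statements hold for
every $d$-current $T$ with $\spt T\subset\abs K$ and
$\mass(T)+\mass(\partial T)<\infty$.
\begin{enumerate}
\item[\rm(a)] There are a simplicial $d$-chain $P$ of $K$ with real
coefficients and normal currents $Q,R$ supported in $\abs K$ such that
$T-P=Q+\partial R$ and, with $C=\Theta$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
 \mass(P)&\le C\,\mass(T), &\qquad
 \mass(\partial P)&\le C\,\mass(\partial T),\\
 \mass(R)&\le C\Delta\,\mass(T), &
 \mass(Q)&\le C\Delta\,\mass(\partial T).
\end{aligned}
\end{equation}
\item[\rm(b)] If $T$ is integral, there is such a decomposition with
$C=4\Theta$ in which $P$ has integer coefficients and $Q,R$ are
integral.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~5.1]{IKV13}. The chains $P$ and
$\partial P$ lie in the $d$-skeleton and the $(d-1)$-skeleton,
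respectively. With $\vartheta_K=\kappa_1+\kappa_2$ we have
$1\le C\le4\vartheta_K$ in both (a) and (b). As $k\ge1$, the bounds
\eqref{eq:bounds} imply those stated there:
\begin{align*}
 \mass(P)&\le(4\vartheta_K)^k\mass(T)+\Delta(4\vartheta_K)^{k+1}\mass(\partial T),\\
 \mass(\partial P)&\le(4\vartheta_K)^{k+1}\mass(\partial T),\\
 \mass(R)&\le\Delta(4\vartheta_K)^k\mass(T),\\
 \mass(Q)&\le\Delta(4\vartheta_K)^k(1+4\vartheta_K)\mass(\partial T).
\end{align*}
The constant $\kappa_2$ is needed only for this comparison.
\end{remark}

\begin{remark}
The denominator in the first hypothesis is printed as
$\vol_d(\mathcal B_\sigma)$ in \cite[Theorem~5.1]{IKV13}. It stands for
the volume of the ball in its own dimension, as in the proof given
there and in the authors' restatement \cite[Theorem~2.4]{IKV16}.
\end{remark}

\subsection{Proof of the Simplicial Deformation Theorem}

We first compare the constants. An edge has
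$\vol_1(\sigma)/r_\sigma=4$, so $\Theta\ge1$. Coning the facets of
$\sigma$ to its incenter gives
$\ell\vol_\ell(\sigma)=2r_\sigma\per(\sigma)$, and clearly
$\diam(\sigma)\ge4r_\sigma$. The volume $\alpha_\ell$ of the unit
$\ell$-ball is at most $2\ell$, since $\alpha_1=2$, $\alpha_2=\pi$, and
$\alpha_\ell\le\alpha_5<6$ for all $\ell$. Hence
\[
 \kappa_1\ge\frac{\diam(\sigma)\per(\sigma)}{\alpha_\ell\,r_\sigma^\ell}
 \ge\frac{2\ell}{\alpha_\ell}\cdot\frac{\vol_\ell(\sigma)}{r_\sigma^\ell}
 \ge\frac{\vol_\ell(\sigma)}{r_\sigma^\ell},
\]
and so $\Theta\le\kappa_1$.

\subsubsection{Bounding the mass of a cut}

Let $\beta_v$ be the barycentric coordinate of the vertex $v$. It is
affine on each simplex, equals $1$ at $v$, and vanishes at the other
vertices. For $x\in\abs K$, let $\sigma_x$ be the simplex that contains
$x$ in its relative interior. Let $g_v(x)$ be the length of the
gradient of $\beta_v|_{\sigma_x}$, taken to be $0$ if $\sigma_x$ is a
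point. Both $\beta_v(x)$ and $g_v(x)$ vanish unless $v$ is a vertex of
$\sigma_x$.

\begin{lemma}\label{lem:cut}
If $S$ is a normal current supported in $\abs K$, then so is
$\delta_{\beta_v}S$, and $\norm{\delta_{\beta_v}S}\le g_v\norm S$.
\end{lemma}

\begin{proof}
The piecewise affine function $\beta_v$ extends to a Lipschitz function
$f$ on $\R^q$, say with constant $L$. Fix $\sigma\in K$, and let $a$ be
the affine function that agrees with $f$ on $\sigma$ and has gradient
parallel to $\sigma$. The function
\[ \max\{f-\varepsilon,\ \min\{a,\ f+\varepsilon\}\} \]
is $L$-Lipschitz, lies within $\varepsilon$ of $f$, and equals $a$ near
$\sigma$. Mollifying it at a small enough scale gives smooth
$L$-Lipschitz functions $f_\varepsilon$ with
$\nabla f_\varepsilon=\nabla a$ on $\sigma$, which tend uniformly to
$f$ as $\varepsilon\to0$. For every test form $\omega$,
\[
 \abs{\delta_{f_\varepsilon}S(\omega)}=\abs{S(df_\varepsilon\wedge\omega)}
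 \le\abs{\nabla a}\int_\sigma\norm\omega\,d\norm S
   +L\int_{\R^q\setminus\sigma}\norm\omega\,d\norm S.
\]
Since $S$ and $\partial S$ have finite mass, the left side tends to
$\abs{\delta_fS(\omega)}$. Thus $\norm{\delta_fS}\le L\norm S$
everywhere, and $\norm{\delta_fS}\le\abs{\nabla a}\,\norm S$ on
$\sigma$. On the relative interior of $\sigma$ we have
$\abs{\nabla a}=g_v$, and these interiors partition $\abs K$. This
proves the inequality. Applied to $\partial S$, it shows by
\eqref{eq:rules} that $\partial\delta_fS$ has finite mass too.
\end{proof}

\subsubsection{Bounding the sum over a simplex}

Suppose $\sigma=\sigma_x$ has positive dimension. For each vertex $v$
of $\sigma$, the altitude from $v$ has length $1/g_v(x)$, so $\beta_v$
takes the value $2r_\sigma g_v(x)$ at the incenter. Therefore
$\sum_vg_v(x)=1/(2r_\sigma)$. To treat (a) and (b) together we use the
larger weights
\[
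 \gamma_v=g_v+\beta_v\sum_{w\in\cV}g_w,
 \qquad\text{for which}\qquad \sum_v\gamma_v(x)=\frac1{r_\sigma}.
\]
For $\vv\in\cV^{m+1}$ put
$\Gamma_\vv=\gamma_{v_0}\cdots\gamma_{v_{m-1}}\,\beta_{v_m}$. Note that
$\Gamma_\vv(x)=0$ unless every entry of $\vv$ is a vertex of
$\sigma_x$.

\begin{lemma}\label{lem:simplex}
For all $m\ge0$ and $x\in\abs K$,
\[ \sum_{\vv\in\cV^{m+1}}\vol_m(\vv)\,\Gamma_\vv(x)\le\Theta. \]
\end{lemma}

\begin{proof}
Let $\sigma=\sigma_x$ have dimension $\ell$, and evaluate all functions
at $x$. Only tuples of distinct vertices of $\sigma$ contribute. The
sum is $1$ if $m=0$ and $0$ if $m>\ell$, so assume $1\le m\le\ell$.

Build $\sigma$ from the face $\vv$ by adding the missing vertices one
at a time. Each new vertex $w$ is at distance at least
$1/g_w\ge1/\gamma_w$ from the affine hull of the previous ones, because
they lie in the facet opposite $w$. With $w$ ranging over vertices of
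$\sigma$, this gives
\[
 m!\,\vol_m(\vv)\le\ell!\,\vol_\ell(\sigma)\prod_{w\notin\vv}\gamma_w.
\]
By the inequality of arithmetic and geometric means,
\[
 \vol_m(\vv)\,\Gamma_\vv
 \le\beta_{v_m}\frac{\ell!}{m!}\vol_\ell(\sigma)\prod_{w\ne v_m}\gamma_w
 \le\beta_{v_m}\frac{\ell!}{m!}\,\frac{\vol_\ell(\sigma)}{(\ell r_\sigma)^\ell}
 \le\beta_{v_m}\frac{\ell!}{m!\,\ell^\ell}\,\Theta.
\]
There are $\ell!/(\ell-m)!$ tuples with a given last entry, and
$\sum_v\beta_v=1$. The sum is therefore at most
$\binom\ell m\ell!\,\ell^{-\ell}\,\Theta$. Finally
$\binom\ell m\ell!\le2^{\ell-1}\ell!\le\ell^\ell$, where the last step
follows by induction from $(1+1/\ell)^\ell\ge2$.
\end{proof}

\subsubsection{Bounding the chain and the error terms}\label{sssec:real}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $f^i_v=\beta_v$ for all $i$. By Lemma~\ref{lem:cut} these
partitions are admissible, and
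\begin{equation}\label{eq:key}
 \norm{T_\vv}\le\Gamma_\vv\,\norm T.
\end{equation}
Set
\[ P=\Pi T,\qquad Q=H\partial T,\qquad R=HT. \]
Lemma~\ref{lem:identity} gives $T-P=Q+\partial R$ and
$\partial P=\Pi\partial T$.

By \eqref{eq:key}, for $\norm{T_\vv}$-almost every $x$ all entries of
$\vv$ are vertices of $\sigma_x$. Hence only simplices of $K$ occur in
$P$, each join $\vv*T_\vv$ is supported in $\abs K$, and
\eqref{eq:joinmass} applies to it with $m+j=d$. By \eqref{eq:key} and
Lemma~\ref{lem:simplex},
\[
 \mu_m:=\sum_{\vv\in\cV^{m+1}}\vol_m(\vv)\,\mass(T_\vv)\le\Theta\,\mass(T)
 \qquad(0\le m\le d).
\]
It follows that
\[
 \mass(P)\le\mu_d\le\Theta\,\mass(T),\qquad
 \mass(R)\le\frac\Delta{d+1}\sum_{m=0}^d\mu_m\le\Theta\Delta\,\mass(T).
\]
The same argument for $\partial T$ gives the assertions about
$\partial P$ and $Q$.
\end{proof}

\subsubsection{Rounding the cuts of an integral current}

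Multiplication by $\beta_v$ destroys integrality, so we replace
$\beta_v$ by a random indicator function with the same mean. We use the
standard slicing theorem in codimension one
\cite[4.2.1, 4.3.2--4.3.6]{Federer69}. In our notation it says that if
$S$ is integral and $f$ is Lipschitz, then $\one_{\{f>t\}}S$ is
integral for almost every $t$, and
\begin{equation}\label{eq:slice}
 \int_\R\norm{\delta_{\one_{\{f>t\}}}S}\,dt=\norm{\delta_fS}.
\end{equation}
Integrals and expectations of measures are taken on each Borel set.

\begin{lemma}\label{lem:round}
There is a random partition $(\chi_v)$ with values in $\{0,1\}$ and
with $\E\chi_v=\beta_v$ that has the following property. For each
integral current $S$ supported in $\abs K$, the currents $\chi_vS$ and
$\delta_{\chi_v}S$ are almost surely integral, and
\[ \E\norm{\delta_{\chi_v}S}\le\gamma_v\norm S. \]
\end{lemma}

\begin{proof}
We use the scheme of \cite{KT02}. Let $N=\abs\cV$. In round
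$i=1,2,\dots$ choose $w_i\in\cV$ and $t_i\in(0,1)$ uniformly, all
choices being independent. Let $b_i$ be the indicator function of
$\{\beta_{w_i}>t_i\}$, and assign to $w_i$ all points of this set that
are still unassigned. Let $\chi_v$ be the indicator function of the
points assigned to $v$.

Since $\max_v\beta_v\ge1/N$, all of $\abs K$ is assigned once every
vertex has been drawn with a threshold below $1/N$. Almost surely this
takes finitely many rounds. In each round, an unassigned point $x$ goes
to $v$ with probability $\beta_v(x)/N$, and stays unassigned with
probability $1-1/N$. Hence $\E\chi_v=\beta_v$, and the unassigned parts
$S_0=S$, $S_i=(1-b_i)S_{i-1}$ satisfy
\[ \E\norm{S_i}=(1-1/N)^i\,\norm S. \]
By slicing, all $S_i$ are almost surely integral. So is
$\chi_vS=\sum_{i:\,w_i=v}(S_{i-1}-S_i)$. The same holds for
$\chi_v\partial S$, and hence for $\delta_{\chi_v}S$.

Let $\chi^{>i}$ be the partition produced by the rounds after $i$
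alone. It has the same distribution as $\chi=\chi^{>0}$, and
\[ \chi_v^{>i-1}=\one_{\{w_i=v\}}\,b_i+\chi_v^{>i}\,(1-b_i). \]
The definition of a cut gives
$\delta_{fb}S'=f\,\delta_bS'+\delta_f(bS')$ whenever $S'$ and $bS'$ are
normal. Since $\delta_{1-b_i}=-\delta_{b_i}$, we obtain
\[
 \delta_{\chi_v^{>i-1}}S_{i-1}-\delta_{\chi_v^{>i}}S_i
 =\bigl(\one_{\{w_i=v\}}-\chi_v^{>i}\bigr)\,\delta_{b_i}S_{i-1}.
\]
Sum over $i$. As $S_i=0$ for large $i$, the left sides add up to
$\delta_{\chi_v}S$, and so
\[
 \norm{\delta_{\chi_v}S}\le\sum_{i\ge1}
 \bigl(\one_{\{w_i=v\}}+\chi_v^{>i}\bigr)\,\norm{\delta_{b_i}S_{i-1}}.
\]
In the $i$th term, $\chi^{>i}$, $t_i$, $w_i$, and $S_{i-1}$ are
independent. The mean of $\chi_v^{>i}$ is $\beta_v$. By
\eqref{eq:slice} and Lemma~\ref{lem:cut}, the mean of
$\norm{\delta_{b_i}S_{i-1}}$ over $t_i$ is at most
$g_{w_i}\norm{S_{i-1}}$. Averaging over $w_i$ and the earlier rounds
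now gives
\[
 \E\norm{\delta_{\chi_v}S}
 \le\sum_{i\ge1}\frac1N\Bigl(g_v+\beta_v\sum_wg_w\Bigr)
   \Bigl(1-\frac1N\Bigr)^{i-1}\norm S=\gamma_v\norm S.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $f^0,\dots,f^d$ be independent copies of $\chi$. Apply
Lemma~\ref{lem:round} to each in turn, with the earlier ones fixed.
Almost surely all $\delta_\vu T$ and $T_\vv$ are integral, so the
partitions are admissible, and
\[ \E\norm{T_\vv}\le\Gamma_\vv\,\norm T. \]
In particular $\norm{T_\vv}$ almost surely vanishes on
$\{\Gamma_\vv=0\}$. The same holds for $\partial T$.

Define $P,Q,R$ as in Section~\ref{sssec:real}. Almost surely $P$ is an
integer chain of $K$, the currents $Q,R$ are integral and supported in
$\abs K$, and $T-P=Q+\partial R$. The computation of that section shows
that the four bounds \eqref{eq:bounds} hold in expectation with
$C=\Theta$. By Markov's inequality, each bound with $C=4\Theta$ fails
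with probability strictly less than $1/4$. Some outcome therefore
satisfies all four.
\end{proof}

\subsubsection{Passing to infinite complexes}\label{sssec:infinite}

The argument is local, so it also covers an infinite embedded (hence
locally finite) complex, with $P$ a locally finite chain. Keep only the
simplices that meet $\spt T$, and their faces. Since $\spt T$ is closed
and diameters are at most $\Delta$, each bounded set now meets finitely
many simplices. The currents $T_\vv$ and $\delta_\vv T$, and the joins
formed from them, are supported in the compact star of $v_0$. Thus all
our sums are locally finite, and the proof of (a) is unchanged.

For (b), let each vertex be drawn at the times of its own independent
Poisson process of rate one, with a fresh uniform threshold each time.
Assign each point by the first draw whose set contains it. On every
finite subcomplex this is exactly the partition of
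Lemma~\ref{lem:round}. The conclusions of that lemma are local, so they
follow by restricting $S$ to large balls whose radii are chosen by
slicing. The proof of (b) then applies as written.

\subsection{Comparison of Bounds of Approximation}

The bounds of \cite{IKV13} and of Sullivan \cite{Sullivan90} are
compared in \cite[Table~1]{IKV13} for $d=2$ in two complexes. The first
consists of regular tetrahedra, and the second of such tetrahedra with
one altitude stretched by a factor of $10$. In both, Sullivan's bound
on $\mass(\partial P)$ is the smaller one, and the authors of
\cite{IKV13} suggest that theirs could be improved. For these complexes
$\Theta=64\sqrt3$ and $\Theta\approx436$, respectively.
Table~\ref{tab:compare} shows that the constant of
Theorem~\ref{thm:main}(b) is below both earlier constants in each case.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llccc@{}}
\toprule
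Tetrahedra & Quantity & Sullivan \cite{Sullivan90} & \cite{IKV13}
 & Theorem~\ref{thm:main}(b)\\
\midrule
Regular   & $\mass(P)$          & $1.2\times10^5$ & $1.6\times10^3$ & $4.5\times10^2$\\
          & $\mass(\partial P)$ & $8.7\times10^3$ & $2.5\times10^6$ & $4.5\times10^2$\\
Stretched & $\mass(P)$          & $5.5\times10^9$ & $3.7\times10^4$ & $1.8\times10^3$\\
          & $\mass(\partial P)$ & $1.1\times10^7$ & $1.4\times10^9$ & $1.8\times10^3$\\
\bottomrule
\end{tabular}
\caption{The coefficient of $\mass(T)$ in the bound on $\mass(P)$, and
of $\mass(\partial T)$ in the bound on $\mass(\partial P)$. The earlier
values are taken from \cite[Table~1]{IKV13}, and ours are rounded up.}
\label{tab:compare}
\end{table}

\section{Discussion}

In part (a) no choice depends on the current. The map $\Pi$ is a single
linear chain map on all normal currents in $\abs K$, and $H$ is a chain
homotopy from it to the identity. With real coefficients, any number of
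currents can therefore be deformed together, preserving their linear
relations, with the same constant $\Theta$. When common projection
centers are used for this purpose, the constants grow with the number
of currents \cite[Section~3]{IKV16}.

Using $g_v$ in place of $\gamma_v$ in Lemma~\ref{lem:simplex} lowers
the constant in (a) to the supremum of
$\vol_\ell(\sigma)/(2r_\sigma)^\ell$. Our estimate for integer
multiplicities thus loses a factor $4\cdot2^\ell$ on an $\ell$-simplex.
We do not know how much of this loss is necessary.

\end{document}
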